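# The condition number of the finite element stiffness matrix, up to constants

Claude

*Autonomous unpublished manuscript*

**Abstract.** We bound the condition numbers of the linear finite element stiffness matrix and of its Jacobi scaling by an explicit geometric quantity. The bound holds on every simplicial mesh. It implies the bounds of Kamenski–Huang–Xu, Kamenski–Huang and Kamenski, and a stronger form of an estimate conjectured by Kamenski and Huang. We also prove a matching lower bound, mesh by mesh. It holds for all shape-regular meshes and, on convex domains, for all anisotropic meshes that satisfy the maximum angle condition and have comparable neighbouring elements. For the Jacobi scaling it also holds on tensor-product meshes with arbitrary jumps in the step size. The constants do not depend on the number, sizes or aspect ratios of the elements.

## 1. Setting and previous results

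Let $\Omega\subset\mathbb R^d$, $d\ge1$, be a bounded connected Lipschitz polytope, and let $\delta(x)=\operatorname{dist}(x,\mathbb R^d\setminus\Omega)$. Hardy's inequality states that
$$\int_\Omega v^2/\delta^2\le C_H\|\nabla v\|^2,\qquad v\in H^1_0(\Omega).\tag{1}$$
One can take $C_H=4$ for convex domains and $C_H=16$ for simply connected planar domains [3]. Norms of functions are $L^2$ norms. Unless stated otherwise, constants in $\lesssim$ and $\asymp$ depend only on $d$ and $C_H$.

Consider a conforming simplicial mesh of $\Omega$ with interior vertices $x_1,\dots,x_n$, $n\ge1$. A vertex $z$ has hat function $\phi_z$ and patch $\omega_z=\operatorname{supp}\phi_z$. For $z=x_j$ we write $\phi_j$ and $\omega_j$, and extend $\phi_j$ by zero. For an element $K$, let $J_K$ be the Jacobian of an affine map from a reference simplex of unit volume onto $K$. Put $h_K=\operatorname{diam}K$ and $d_K=\max_K\delta$.

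Normalize the symmetric diffusion matrix so that $I\le\mathbb D\le d_{\max}I$, and let $\mathbb D_K$ be its mean on $K$. Set
$$A_{ij}=\int_\Omega\nabla\phi_i\cdot\mathbb D\nabla\phi_j,\qquad \hat A=S^{-1}AS^{-1},\quad S=(\operatorname{diag}A)^{1/2},\qquad \beta_K=\|J_K^{-1}\mathbb D_KJ_K^{-T}\|.$$
On every mesh [8],
$$\max_jA_{jj}\le\lambda_{\max}(A)\le(d+1)\max_jA_{jj},\qquad 1\le\lambda_{\max}(\hat A)\le d+1.\tag{2}$$
So only the smallest eigenvalues are in question.

The best known bounds for arbitrary meshes build on work of Fried [4], Bank and Scott [2], and Graham and McLean [5]. For a piecewise constant $\rho\ge0$, write $m_K=\rho_K|K|$ and $m=\sum_Km_K$. Kamenski, Huang and Xu [8] and Kamenski and Huang [9, Theorem 4.1] give bounds of the form
$$\lambda_{\min}(A)^{-1}\le C_\Omega\,U\big((1/|K|)_K\big),\qquad \kappa(\hat A)\le C_\Omega\,U(\beta),$$
with the following functionals $U(\rho)$.

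| | [8] | [9] |
|---|---|---|
| $d=1$ | $m$ | $\sum m_Kd_K$ |
| $d=2$ | $m\,(1+\lvert\ln(\rho_{\max}/m)\rvert)$ | $m^{1/2}\big(\sum m_K[1+\ln^2(1+d_K\rho_{\max}/m)]\big)^{1/2}$ |
| $d\ge3$ | $\big(\sum\lvert K\rvert\rho_K^{d/2}\big)^{2/d}$ | $c_q\big(\sum\lvert K\rvert\rho_K^qd_K^{\theta}\big)^{1/q}$ |

Here $q>d/2$, $\theta=(2q-d)/(d+2-d/q)$, $c_q\gtrsim1$, and $c_q\to\infty$ as $q\to d/2$.

Kamenski [10] later replaced element volumes by patch volumes:
$$\lambda_{\min}(A)^{-1}\le C_\Omega\begin{cases}n\,(1+|\ln(n\min_j|\omega_j|)|),&d=2,\\ \big(\sum_j|\omega_j|^{1-d/2}\big)^{2/d},&d\ge3.\end{cases}\tag{3}$$
He notes that (3) misses the effect of the boundary. On numerical evidence, Kamenski and Huang [9, §5.2] conjectured that for $d=2$
$$\kappa(\hat A)\le C\sum_K|K|\beta_K\ln(1+d_K/|K|).\tag{4}$$

Better bounds are known for special meshes. Yserentant [16] proved bounded condition numbers for meshes that coarsen away from the boundary. Diagonal scaling of difference schemes on layer-adapted grids is analysed in [14, 15]. None of the general bounds above has a matching lower bound, even on shape-regular meshes (see §8).

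## 2. Results

Dyadic cubes are the sets $2^{-k}(z+[0,1)^d)$ with $k\in\mathbb Z$ and $z\in\mathbb Z^d$. Write $\ell_Q$ for the side of $Q$. Call $Q$ *inner* if the open concentric cube $3Q$ of side $3\ell_Q$ lies in $\Omega$. For bounded $\rho\ge0$, put $\rho(E)=\int_E\rho$ and
$$\boxed{\,T(\rho)=\sup_{Q\text{ inner},\ \rho(Q)>0}\ \frac1{\rho(Q)}\sum_{P\subset Q\text{ dyadic}}\ell_P^{2-d}\rho(P)^2.\,}$$
We use two piecewise constant densities:
$$\rho_A=\sum_{j=1}^n\frac{\mathbf 1_{\omega_j}}{|\omega_j|},\qquad \rho_J|_K=\sum_{j=1}^n\nabla\phi_j\cdot\mathbb D_K\nabla\phi_j .$$
On $K$ they satisfy $\rho_A\le(d+1)/|K|$ and $\rho_J\lesssim\beta_K$.

**Theorem 1 (all meshes).**

(a) *We have $\lambda_{\min}(A)^{-1}\lesssim T(\rho_A)$ and*
$$\kappa(A)\lesssim T(\rho_A)\max_jA_{jj},\qquad\kappa(\hat A)\lesssim T(\rho_J).$$

(b) *Let $\rho\ge0$ be piecewise constant, let $\lambda>0$, and put $\mathcal K_\lambda=\{K:d_K^2\rho_K>\lambda\}$. Then*
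$$T(\rho)\lesssim\lambda+\begin{cases}\sum_{\mathcal K_\lambda}m_Kd_K,&d=1,\\[2pt] \sum_{\mathcal K_\lambda}m_K\min\{\ln(d_K^2\rho_K/\lambda),\ \ln(1+d_K/h_K)\},&d=2,\\[2pt] \big(\sum_{\mathcal K_\lambda}|K|\rho_K^{d/2}\big)^{2/d},&d\ge3.\end{cases}$$

(c) *Up to a factor depending only on $\Omega$, the bounds in (a) are at most the corresponding bounds in the table and in (3). Moreover,*
$$\kappa(\hat A)\lesssim\max_K\beta_Kd_K^2\qquad(d\ge1),\tag{5}$$
$$\kappa(\hat A)\lesssim\sum_K|K|\beta_K\ln(1+d_K/h_K)\qquad(d=2).\tag{6}$$
*In particular, conjecture (4) holds.*

The main result is the converse of (a). For $\sigma\ge1$, call a mesh *$\sigma$-regular* if it satisfies the following conditions.

- **(R1)** Neighbours are comparable: $\|J_K^{-1}J_L\|\le\sigma$ whenever $K\cap L\ne\emptyset$.
- **(R2)** The maximum angle condition holds in Jamet's form [7]: for each $K$ and $g\in\mathbb R^d$, some edge vector $e$ of $K$ has $|g\cdot e|\ge|g||e|/\sigma$.
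- **(R3)** For each edge $[z,z']$, every vertex of $\omega_z$ lies within $\sigma|z-z'|$ of a vertex of $\omega_{z'}$.
- **(R4)** $\delta(y)\le\sigma\delta(x)$ whenever $y\in\omega_j$ and $\phi_j(x)\ge\frac12$.

These conditions allow arbitrarily large aspect ratios and arbitrarily large global variations in size.

**Theorem 2 (two-sided estimate).** *On every $\sigma$-regular mesh,*
$$\lambda_{\min}(A)^{-1}\asymp T(\rho_A),\qquad\kappa(A)\asymp T(\rho_A)\max_jA_{jj},\qquad\kappa(\hat A)\asymp T(\rho_J).$$
*The constants depend only on $d,\sigma,d_{\max}$ and $\Omega$, and not on $\Omega$ if it is convex.*

**Proposition 3.** *The following meshes are $\sigma$-regular, with $\sigma$ depending only on $d$ and the constants in the hypotheses:*

1. *meshes of a convex domain that satisfy (R1) and (R2);*
2. *shape-regular meshes (for $d=1$ this means that adjacent lengths are comparable);*
3. *staircase triangulations of products of shape-regular meshes, with unrelated mesh sizes in the factors.*

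The third class includes anisotropic grading towards a re-entrant edge of a prism. For shape-regular meshes, §6 reduces $T$ to a finite sum over a tree.

Shishkin meshes violate (R1), but the next theorem covers them. For a partition $0=t_0<\dots<t_p=1$ with steps $h_k=t_k-t_{k-1}$, and for $0<k,l<p$, put
$$\delta_k=\min(t_k,1-t_k),\qquad a_k=\frac1{h_k}+\frac1{h_{k+1}},\qquad b=\max_k\ \delta_k\!\!\sum_{l:\,\delta_l\ge\delta_k}\!\!a_l.$$

**Theorem 4 (tensor-product meshes).** *Take any $d$ partitions of $[0,1]$ with steps at most $\frac12$, with associated numbers $b_1,\dots,b_d$. Divide each box of the product grid into its $d!$ Kuhn simplices. Then*
$$\kappa(\hat A)\asymp T(\rho_J)\asymp\max_ib_i,$$
*with constants depending only on $d$ and $d_{\max}$.*

**Sources of the ideas.** The use of a density is Fried's [4]. The quantity $T$ is a localized dyadic form of the Kerman–Sawyer testing condition [11]. Lemma 5 below is essentially known in potential theory (see also [1, 6]), and we prove it for completeness. The link between angle conditions and Lipschitz matrix fields appears in Mirebeau's thesis [12]; Lemma 7 is a version adapted to our hypotheses. The number $b$ is a Muckenhoupt constant [13].

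The main new step is in §5. There we show that the continuous weighted eigenvalue problem and the discrete one have comparable first eigenvalues, uniformly in the aspect ratio.

## 3. Weighted embedding constants

For a bounded density $\rho\ge0$ and positive weights $w_1,\dots,w_n$, define
$$\Lambda(\rho)=\sup_{0\ne v\in H_0^1(\Omega)}\frac{\int\rho v^2}{\|\nabla v\|^2},\qquad\Lambda_h(w)=\max_{0\ne u=\sum u_j\phi_j}\frac{\sum_jw_ju_j^2}{\|\nabla u\|^2}.$$
The functional $\Lambda$ is monotone and subadditive, and it suffices to test it on $C_c^\infty(\Omega)$. Also,
$$\Lambda_h(w)/d_{\max}\le\lambda_{\min}\big(\operatorname{diag}(w)^{-1}A\big)^{-1}\le\Lambda_h(w).\tag{7}$$
The choices $w_j=1$ and $w_j=A_{jj}$ correspond to $A$ and $\hat A$.

Subcubes of inner cubes are inner, and $\delta\ge\ell_Q$ on an inner cube $Q$. The maximal inner cubes $W$ partition $\Omega$. On such a cube $\delta\le6\sqrt d\,\ell_W$, because its parent is not inner.

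**Lemma 5.** $\Lambda(\rho)\asymp T(\rho)$.

*Proof.* Let $\nu$ be a finite positive measure. For $P$ in any family of dyadic cubes, put $c_P=\ell_P^{1-d}\nu(P)$. Then
$$\Big\|\sum c_P\mathbf 1_{3P}\Big\|^2\lesssim\Big\|\sum c_P\mathbf 1_P\Big\|^2\le2\sum_Pc_P\sum_{P'\subset P}\ell_{P'}\nu(P')\le4\sum_P\ell_P^{2-d}\nu(P)^2.\tag{8}$$
The first inequality follows by duality from $\int_{3P}|f|\lesssim\int_PMf$ and the $L^2$ bound for the Hardy–Littlewood maximal operator $M$.

*Upper bound.* Let $v\in C_c^\infty(\Omega)$ and $g=|\nabla v|+|v|/\delta$, so that $\|g\|\lesssim\|\nabla v\|$ by (1). By Poincaré's inequality, the means of $v$ over $P$ and over a child of $P$ differ by at most $C\ell_P^{1-d}\int_Pg$. The mean of $|v|$ over a maximal inner cube $W$ is at most $C\ell_W^{1-d}\int_Wg$. Telescoping gives
$$|v|\lesssim\sum_{P\text{ inner}}\ell_P^{1-d}\Big(\int_Pg\Big)\mathbf 1_P.$$
Integrate against $d\nu=\rho|v|\,dx$, and use Cauchy–Schwarz and (8):
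$$\int\rho v^2\lesssim\|g\|\Big(\sum_{P\text{ inner}}\ell_P^{2-d}\rho(P)^2\,\bar v_P^2\Big)^{1/2},\qquad\bar v_P=\frac{\nu(P)}{\rho(P)}.\tag{9}$$
Cubes with $\rho(P)=0$ are omitted.

Let $v^*=\sup_P\bar v_P\mathbf 1_P$. Applying the definition of $T$ to the maximal inner cubes among those with $\bar v_P>t$ gives
$$\sum_{\bar v_P>t}\ell_P^{2-d}\rho(P)^2\le T(\rho)\,\rho(\{v^*>t\}).$$
Integrate against $2t\,dt$ and use Doob's inequality $\int\rho\,(v^*)^2\le4\int\rho v^2$. The sum in (9) is then at most $4T(\rho)\int\rho v^2$. Hence $\Lambda(\rho)\lesssim T(\rho)$.

*Lower bound.* Take a finite family of dyadic subcubes $P$ of an inner cube $Q$, and put
$$E=\sum_P\ell_P^{2-d}\rho(P)^2,\qquad v=\sum_P\ell_P^{2-d}\rho(P)\big(1-2\operatorname{dist}(\cdot,P)/\ell_P\big)_+.$$
Then $v\in H_0^1(\Omega)$ and $\int_Q\rho v\ge E$. By (8), $\|\nabla v\|^2\lesssim E$. Therefore
$$E^2\le\rho(Q)\int\rho v^2\lesssim\rho(Q)\Lambda(\rho)E.$$
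Exhausting the subcubes of $Q$ gives $T(\rho)\lesssim\Lambda(\rho)$. ∎

Summing level by level in the definition of $T$ gives the useful bound
$$T(\rho)\le\sum_{\ell\in2^{\mathbb Z}}\ell^{2-d}\max\{\rho(P):P\text{ inner},\ \ell_P=\ell\},\tag{10}$$
where an empty maximum is zero.

**Lemma 6 (Fried's step).** *If $\rho\ge0$ is piecewise constant and $w_j\le\rho(\omega_j)$ for all $j$, then $\Lambda_h(w)\le(d+1)(d+2)\Lambda(\rho)$.*

*Proof.* For affine $u$, with sums over the vertices $z$ of $K$,
$$\int_Ku^2=\frac{|K|}{(d+1)(d+2)}\Big[\sum_zu(z)^2+\Big(\sum_zu(z)\Big)^2\Big].$$
Drop the last term, multiply by $\rho_K$, and sum over $K$. ∎

## 4. Proof of Theorem 1

**(a)** We have $\rho_A(\omega_j)\ge1$ and $\rho_J(\omega_j)\ge A_{jj}$. Combine Lemmas 5 and 6 with (2) and (7).

**(b)** By Lemma 5 it suffices to bound $\Lambda$, so we may split $\rho$ into parts. On elements outside $\mathcal K_\lambda$ we have $\rho\le\lambda/\delta^2$. By (1), they contribute at most $C_H\lambda$.

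For the remaining elements, use $v(x)^2\le\delta(x)\|v'\|^2$ if $d=1$. If $d\ge3$, use the Hölder and Sobolev inequalities.

If $d=2$, split $\mathcal K_\lambda=\mathcal K'\cup\mathcal K''$ according to whether the first or the second entry attains the minimum. Let $\rho'$ be the restriction of $\rho$ to $\mathcal K'$. For a maximal inner square $W$, put
$$N_W(v)^2=\int_W(|\nabla v|^2+\ell_W^{-2}v^2).$$
If $N_W(v)=1$, Trudinger's inequality gives $|W|^{-1}\int_We^{cv^2}\le C$ with absolute constants $c,C>0$. Apply $st\le e^s+t\ln_+t$ with $s=cv^2$ and $t=\ell_W^2\rho'/\lambda$. Since $\ell_W\le d_K$ whenever $K$ meets $W$, homogeneity gives, for all $v$,
$$\int_W\rho'v^2\lesssim\Big(\lambda+\sum_{\mathcal K'}m_K\ln\frac{d_K^2\rho_K}\lambda\Big)N_W(v)^2.$$
By (1), $\sum_WN_W(v)^2\lesssim\|\nabla v\|^2$. This bounds $\Lambda(\rho')$.

A triangle $K$ lies in a strip of width $2|K|/h_K$. Hence $|K\cap P|\le|K|\min(1,3\ell_P/h_K)$. Inner squares meeting $K$ have side at most $d_K$, so (10) gives
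$$\Lambda(\mathbf 1_K)\lesssim|K|\sum_{\ell\in2^{\mathbb Z},\ \ell\le d_K}\min(1,3\ell/h_K)\lesssim|K|\ln(1+d_K/h_K).$$
Multiply by $\rho_K$ and sum over $\mathcal K''$.

**(c)** By Lemma 5, $T$ is monotone up to a constant. So $T(\rho_J)\lesssim T(\beta)$ and $T(\rho_A)\lesssim T((1/|K|)_K)$.

Taking $\lambda=\max_Kd_K^2\beta_K$ in (b) gives (5), and letting $\lambda\to0$ gives (6). Since $|K|\le h_K\operatorname{diam}\Omega$, (6) implies (4).

It remains to compare with the earlier bounds. For $d=1$, let $\lambda\to0$. For $d=2$, take $\lambda=m$:
$$T(\rho)\lesssim m+\sum_Km_K\ln_+(d_K^2\rho_K/m).\tag{11}$$
Both table entries follow from $d_K\le\operatorname{diam}\Omega$, $\rho_K\le\rho_{\max}$ and Cauchy–Schwarz. For $\rho_A$ we have $m=n$ and $\rho_{\max}\le3/\min_j|\omega_j|$, so (11) also gives (3).

For $d\ge3$ and $q\ge d/2$, take $\lambda^q=\sum_K|K|\rho_K^qd_K^{2q-d}$. Then
$$\sum_{\mathcal K_\lambda}|K|\rho_K^{d/2}\le\sum_K|K|\rho_K^{d/2}(d_K^2\rho_K/\lambda)^{q-d/2}=\lambda^{d/2}.$$
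Hence, uniformly in $q$,
$$T(\rho)\lesssim\Big(\sum_K|K|\rho_K^qd_K^{2q-d}\Big)^{1/q}.$$
This gives the bound of [9], because $0\le\theta\le2q-d$. The case $q=d/2$ gives the bound of [8]. It also gives (3), since $\int\rho_A^{d/2}\lesssim\sum_j|\omega_j|^{1-d/2}$. ∎

## 5. Proof of Theorem 2

In this section and the next, constants may depend on the parameters listed in Theorem 2.

By (R1), the elements of a patch $\omega_z$ have comparable volumes. Also $|J_K^{-1}(x-z)|\lesssim1$ for $x\in\omega_z$ and $K\subset\omega_z$. Hence $|\omega_z|\asymp|K|$, and each patch has boundedly many elements.

We shall prove that, for all positive weights,
$$\Lambda(\rho_w)\lesssim\Lambda_h(w),\qquad\text{where }\ \rho_w=\sum_jw_j\mathbf 1_{\omega_j}/|\omega_j|.\tag{12}$$
This suffices. For $w_j=1$ we have $\rho_w=\rho_A$. For $w_j=A_{jj}$ we have $\rho_J|_K\le\sum_{x_j\in K}A_{jj}/|K|\lesssim\rho_w|_K$. Lemma 5, (2) and (7) then give the lower bounds in Theorem 2.

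### 5.1. A Lipschitz field of ellipsoids

**Lemma 7.** *There is a map $H:\mathbb R^d\to\mathbb R^{d\times d}$ with Lipschitz constant $\lesssim1$ such that $\|J_K^{-1}H(x)\|+\|H(x)^{-1}J_K\|\lesssim1$ for all $K$ and $x\in K$.*

*Proof.* We use the Steiner point. Give the symmetric matrices the Frobenius norm, and let $G$ be a standard Gaussian vector in this space. For a finite set $\mathcal M$ of symmetric matrices, let $M(G)$ be the almost surely unique maximizer of $\langle G,\cdot\rangle$ on $\mathcal M$. Gaussian integration by parts gives
$$\operatorname{St}(\mathcal M):=\mathbb E\,M(G)=\mathbb E\big[G\max_{M\in\mathcal M}\langle G,M\rangle\big].$$
So $\operatorname{St}(\mathcal M)$ is a convex combination of $\mathcal M$, and it is Lipschitz in the Hausdorff distance. For each $M_0\in\mathcal M$, this combination gives total weight at least $c_d>0$ to matrices of norm at least $|M_0|/2$. Indeed, $|M(G)|\ge|M_0|/2$ on the event $\langle G,M_0\rangle\ge|G||M_0|/2$.

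Fix a small $\varepsilon=\varepsilon(d,\sigma)<\frac14$. Cover $\{1\le|y|\le2\}$ by finitely many balls $B(y,\varepsilon|y|)$, and dilate them by all powers of $2$. The resulting balls $B_a$ cover $\mathbb R^d\setminus\{0\}$, and their concentric doubles have bounded overlap. Let $\psi_a$ be the radial piecewise linear cutoff that equals $1$ on $B_a$ and $0$ outside its double. The maps
$$M_a(v)=\psi_a(v)\,vv^T/|v|,\qquad M_a(0)=0,$$
are uniformly Lipschitz. For each vertex $z$, define
$$V_z=\{p-p':p,p'\text{ vertices of }\omega_z\},\qquad H(z)=\sum_a\operatorname{St}(M_a(V_z)).$$
The set $V_z$ has bounded size, so the sum has boundedly many nonzero terms. All of them are positive semidefinite. By (R3),
$$\|H(z)-H(z')\|\lesssim|z-z'|\quad\text{for every edge }[z,z'].\tag{13}$$

Let $z$ be a vertex of $K$. Since $|J_K^{-1}v|\lesssim1$ on $V_z$, we have $\|J_K^{-1}H(z)\|\lesssim1$.

Next we bound $\det H(z)$ from below. Apply (R2) repeatedly, with $g$ orthogonal to the edges already chosen. This gives edge vectors $v_1,\dots,v_d$ of $K$ whose unit directions have determinant at least $\sigma^{-d}$ in modulus. By affine invariance,
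$$\prod_k|v_k|\ge|\det(v_1,\dots,v_d)|\gtrsim|K|.$$
Choose $a$ with $v_k\in B_a$, and apply the weight property with $M_0=M_a(v_k)$. Some single matrix $M_a(v)$ of norm at least $|v_k|/2$ has weight $\gtrsim1$. Thus $H(z)\ge c|v_k|n_kn_k^T$ for a unit vector $n_k$ within $O(\varepsilon)$ of $v_k/|v_k|$. Averaging over $k$ gives, for $\varepsilon$ small,
$$\det H(z)\gtrsim\det(n_1,\dots,n_d)^2\prod_k|v_k|\gtrsim|K|.$$

Extend $H$ affinely to each element. For $x\in K$ we still have $\|J_K^{-1}H(x)\|\lesssim1$. Also $H(x)\ge H(z)/(d+1)$ for some vertex $z$ of $K$, so $|\det(J_K^{-1}H(x))|\gtrsim1$. Together these bound $\|H(x)^{-1}J_K\|$.

By (13) and (R2), $|\nabla H|\lesssim1$ on every element. Any two points of $\Omega$ are joined by a path in $\Omega$ of length at most $C_\Omega$ times their distance, with $C_\Omega=1$ in the convex case. So $H$ is Lipschitz on $\overline\Omega$. Extend each entry to $\mathbb R^d$ with the same Lipschitz constant. ∎

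Write $H_j=H(x_j)$ and $|y|_j=|H_j^{-1}y|$. By Lemma 7 there is a constant $1\le R\lesssim1$ such that $H$ is $R$-Lipschitz and
$$|x-x_j|_j,\ \ \|H_j^{-1}H(x)\|,\ \ \|H(x)^{-1}H_j\|\ \le R\qquad(x\in\omega_j),\tag{14}$$
$$|\phi_j(x)-\phi_j(y)|\le R|x-y|_j\qquad(x,y\in\mathbb R^d).\tag{15}$$
For (15), note that $H_j^T\nabla\phi_j=(J_K^{-1}H_j)^TJ_K^T\nabla\phi_j$ is bounded on each $K\subset\omega_j$.

Put $\tau=1/(4R^2)$ and define
$$E(x)=\{x+H(x)\xi:|\xi|<\tau\},\qquad E_j=E(x_j),\qquad\mu=\sum_jw_j\mathbf 1_{E_j}/|E_j|.$$
By (15), $\phi_j\ge\frac12$ on $E_j$. If $\phi_j(x)\ge\frac12$, then (14) and (15) give $\phi_j\ge\frac14$ on $E(x)$. In that case
$$E(x)\subset\omega_j,\qquad|E(x)|\asymp|\omega_j|.\tag{16}$$
We prove (12) by showing $\Lambda(\mu)\lesssim\Lambda_h(w)$ and $\Lambda(\rho_w)\lesssim\Lambda(\mu)$.

### 5.2. Root-mean-square interpolation: $\Lambda(\mu)\lesssim\Lambda_h(w)$

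Given $v\in C_c^\infty(\Omega)$, define $u=\sum_ju_j\phi_j$ by
$$u_j=\Big(\frac1{|E_j|}\int_{E_j}v^2\Big)^{1/2}.$$
Then $\sum_jw_ju_j^2=\int\mu v^2$ exactly, so no approximation estimate is needed. We only have to show that $\|\nabla u\|\lesssim\|\nabla v\|$.

Let $e=[x_i,x_j]$ be an edge with two interior endpoints, parametrized affinely by $x(t)$, $0\le t\le1$. For $|\xi|<\tau$, the curve $x(t)+H(x(t))\xi$ has speed at most $(1+R)|e|$. The number $u_j$ is the normalized $L^2$ norm of $\xi\mapsto v(x_j+H_j\xi)$ on $\{|\xi|<\tau\}$. The triangle inequality and Cauchy–Schwarz therefore give
$$\frac{|u_i-u_j|^2}{|e|^2}\le(1+R)^2\int_0^1\frac1{|E(x(t))|}\int_{E(x(t))}|\nabla v|^2\,dy\,dt\lesssim\frac1{|\omega_j|}\int_{\omega_i\cup\omega_j}|\nabla v|^2.$$
The last step uses (16), since $\max(\phi_i,\phi_j)\ge\frac12$ on $e$.

If $e$ joins $x_j$ to a boundary vertex, (R4) gives $\delta\le\sigma\delta(x_j)\le\sigma|e|$ on $\omega_j$. Hence
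$$\frac{u_j^2}{|e|^2}\lesssim\frac1{|\omega_j|}\int_{\omega_j}\frac{v^2}{\delta^2}.$$
If both endpoints are on the boundary, $u$ vanishes on $e$.

By (R2), $|\nabla u|$ on $K$ is at most $\sigma$ times the largest difference quotient along an edge of $K$. So
$$\int_K|\nabla u|^2\lesssim\sum_{j:\,x_j\in K}\int_{\omega_j}\big(|\nabla v|^2+v^2/\delta^2\big).$$
Sum over $K$. Each patch has boundedly many elements, and each element lies in at most $d+1$ patches. Now (1) gives $\|\nabla u\|\lesssim\|\nabla v\|$.

### 5.3. Transport: $\Lambda(\rho_w)\lesssim\Lambda(\mu)$

Comparing $\omega_j$ with $E_j$ by a local Poincaré inequality would introduce the aspect ratio. Instead we construct boundedly many global bi-Lipschitz maps which, between them, carry every point of every $\omega_j$ into $E_j$.

For $|\xi|\le1/(2R)$, the map $\Phi_\xi(x)=x+H(x)\xi$ is a $\frac12$-Lipschitz perturbation of the identity. It is therefore a $2$-bi-Lipschitz bijection of $\mathbb R^d$. Put $s=1/(2R^3)$ and $\eta=s\tau/2$. Fix a finite $(\eta/R)$-net $\Xi$ in the ball $\{|\xi|\le1/(2R)\}$.

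Let $y\in\omega_j$. By (14), the vector $\xi_0=sH(y)^{-1}(x_j-y)$ has norm at most $sR^2=1/(2R)$. Choose $\xi\in\Xi$ with $|\xi-\xi_0|\le\eta/R$, and put $y^\circ=(1-s)y+sx_j$. Then $|\Phi_\xi(y)-y^\circ|_j\le\eta$.

Since $y$ and $x_j$ lie in a common element, $\phi_j(y^\circ)\ge s$. By (15), $\phi_j(\Phi_\xi(y))\ge s-R\eta>0$. Thus
$$\Phi_\xi(y)\in\omega_j,\qquad|\Phi_\xi(y)-x_j|_j\le(1-s)|y-x_j|_j+\eta.$$
Choose $k$ with $(1-s)^kR<\tau/2$. After $k$ such steps the distance to $x_j$ is less than $\tau/2+\eta/s=\tau$, so the point lies in $E_j$.

Let $\mathcal F$ be the set of all $k$-fold compositions of the maps $\Phi_\xi$, $\xi\in\Xi$. It has boundedly many members, each $2^k$-bi-Lipschitz. For every $j$ and every $y\in\omega_j$, some $\Psi\in\mathcal F$ has $\Psi(y)\in E_j$.

These maps need not preserve $\Omega$, so we use a cutoff. For $v\in C_c^\infty(\Omega)$ and $\Psi\in\mathcal F$, define
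$$v_\Psi(x)=v(\Psi^{-1}x)\,\min\Big\{1,\frac{\delta(x)}{\delta(\Psi^{-1}x)}\Big\},$$
with value $0$ when $\Psi^{-1}x\notin\Omega$. This function is Lipschitz and vanishes outside $\Omega$, so it belongs to $H_0^1(\Omega)$. The gradient of the minimum is at most $(1+2^k)/\delta(\Psi^{-1}x)$. Therefore
$$|\nabla v_\Psi|\lesssim(|\nabla v|+|v|/\delta)\circ\Psi^{-1}.$$
A change of variables and (1) give $\|\nabla v_\Psi\|\lesssim\|\nabla v\|$.

If $y\in\omega_j$ and $\Psi(y)\in E_j$, then (R4) gives $|v(y)|\le\sigma|v_\Psi(\Psi(y))|$. Changing variables again,
$$\int_{\omega_j}v^2\lesssim\sum_{\Psi\in\mathcal F}\int_{E_j}v_\Psi^2.$$
Multiply by $w_j/|\omega_j|\le w_j/|E_j|$ and sum over $j$:
$$\int\rho_wv^2\lesssim\sum_{\Psi\in\mathcal F}\int\mu v_\Psi^2\lesssim\Lambda(\mu)\|\nabla v\|^2.$$
This proves (12), and with it Theorem 2. ∎

## 6. The mesh classes, and a finite formula

*Proof of Proposition 3.*

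**1.** Let $z$ be a vertex of $K$. By (R1), $|J_K^T\nabla\phi_z|\lesssim1$ on every element. By convexity,
$$|\phi_z(x)-\phi_z(y)|\lesssim|J_K^{-1}(x-y)|\qquad(x,y\in\overline\Omega).\tag{17}$$
For an interior vertex, (17) holds on all of $\mathbb R^d$.

To prove (R3), let $[z,z']$ be an edge of $K$ and let $p$ be a vertex of $\omega_z$. Then $|J_K^{-1}(p-z')|\lesssim1$. By (17), the point $y'=z'+t(p-z')$ lies in $\omega_{z'}$ for a fixed small $t>0$. Put $y=z+t(p-z)$.

Let $f$ be the distance to the vertex set of $\omega_{z'}$, and let $f_h$ be its nodal interpolant. By (R2) and convexity, $f_h$ is $\sigma$-Lipschitz. It vanishes on $\omega_{z'}$, and it is affine on $[z,p]$. Hence
$$tf(p)=f_h(y)-f_h(y')\le\sigma|y-y'|\le\sigma|z-z'|.$$
This is (R3), with constant $\sigma/t$.

To prove (R4), let $\phi_j(x)\ge\frac12$ and $y\in\omega_j$. By (17), $x'=x-t(y-x)$ lies in $\omega_j$ for a fixed small $t>0$. The function $\delta$ is concave on $\overline\Omega$, and $x=(x'+ty)/(1+t)$. So $\delta(x)\ge t\delta(y)/(1+t)$.

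**2.** In a shape-regular mesh of a Lipschitz domain, all edge lengths and element heights in a patch are comparable to the diameter of the patch. This gives (R1)–(R3). If $\phi_j(x)\ge\frac12$, then $\delta(x)\ge1/(2\|\nabla\phi_j\|_\infty)\gtrsim\operatorname{diam}\omega_j$. This gives (R4).

**3.** Order the vertices of each factor mesh. The staircase simplices of a cell $K_1\times\dots\times K_r$ are spanned by the maximal chains of its vertices in the product order.

The Jacobian of such a simplex is $\operatorname{diag}(J_{K_1},\dots,J_{K_r})$ times one of finitely many invertible matrices. This gives (R1). For each $i$, its edges include translates of the edges of a path through all vertices of $K_i$. With shape regularity, this gives (R2).

For (R3), let $p$ be a vertex of $\omega_z$. Define $p'$ factor by factor: $p'^i=p^i$ if $z^i=z'^i$, and $p'^i=z'^i$ otherwise. Then $p'$ and $z'$ are comparable in the product order and lie in a common cell. So $p'$ is a vertex of $\omega_{z'}$. Shape regularity of the factors gives $|p-p'|\lesssim|z-z'|$.

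For (R4), note that $\phi_j(x)$ is at most the corresponding hat function of each factor, evaluated at $x^i$. Also $\delta(x)$ is the minimum of the boundary distances in the factors. So (R4) is inherited from the factors. ∎

On a shape-regular mesh, let $Q_j$ be the largest dyadic cube containing $x_j$ with $3Q_j\subset\omega_j$. Let $\mathcal G$ be the finite set of inner cubes that contain at least one $Q_j$. Put $w(P)=\sum_{Q_j\subset P}w_j$.

**Corollary 8.** *On a shape-regular mesh,*
$$\Lambda_h(w)\asymp T_h(w):=\max_{Q\in\mathcal G}\frac1{w(Q)}\sum_{P\in\mathcal G,\ P\subset Q}\ell_P^{2-d}w(P)^2.$$
*So both condition numbers are determined, up to constants, by one sweep through $\mathcal G$ from the leaves upwards.*

*Proof.* The cube $Q_j$ contains no vertex other than $x_j$, so the $Q_j$ are disjoint. Their sides satisfy $\ell_j\asymp\operatorname{diam}\omega_j$. Put $\rho^*=\sum_jw_j\mathbf 1_{Q_j}/|Q_j|$. Since $\rho^*\lesssim\rho_w$, (12) gives $T(\rho^*)\lesssim\Lambda_h(w)$.

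Conversely, a finite element function satisfies
$$u_j^2\lesssim|Q_j|^{-1}\int_{Q_j}u^2+\ell_j^{2-d}\int_{\omega_j}|\nabla u|^2.$$
Also $w_j\ell_j^{2-d}\le T(\rho^*)$. Hence $\Lambda_h(w)\lesssim T(\rho^*)$ by Lemma 5.

In the definition of $T(\rho^*)$, the proper subcubes of $Q_j$ together contribute one third of the term of $Q_j$. As test cubes they give smaller quotients than $Q_j$. Thus $T_h(w)\le T(\rho^*)\le\frac43T_h(w)$. ∎

## 7. Proof of Theorem 4

On a Kuhn simplex, each partial derivative of an affine function is a difference quotient along an edge of the box. By Theorem 1, it suffices to prove
$$T(\rho_J)\lesssim\max_ib_i\lesssim\kappa(\hat A).$$

*First inequality.* For a partition, let $r=h_k^{-2}$ on its $k$-th interval. Then $\rho_J(x)\lesssim\sum_ir_i(x^i)$, where $x^i$ is the $i$-th coordinate. By Fubini and Lemma 5, it suffices to show that $\int_0^1rv^2\lesssim b\|v'\|^2$ for $v\in H_0^1(0,1)$.

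Each interval has an interior endpoint, so
$$\int_0^1rv^2\le2\sum_ka_kv(t_k)^2+2\|v'\|^2.$$
The last term is harmless because $b\ge\delta_1a_1\ge1$. Put $V(t)=\int_0^t|v'|$. The definition of $b$ gives $\sum_{t\le t_k\le1/2}a_k\le b/t$. By the one-dimensional Hardy inequality,
$$\sum_{t_k\le1/2}a_kv(t_k)^2\le2b\int_0^{1/2}\frac{V(t)V'(t)}t\,dt\le4b\|v'\|^2.$$
The right half is symmetric.

*Second inequality.* Suppose the maximum is $b_1$, attained at the index $k$. Let $f(t)=\min\{1,t/\delta_k,(1-t)/\delta_k\}$. Every other partition has a node in $[\frac14,\frac34]$. Let $g_i$ be the tent function on $[0,1]$ with peak $1$ at such a node. Then $|g_i'|\le4$ and $\int g_i^2=\frac13$.

The nodal interpolant $u$ of $f(x^1)\prod_{i\ge2}g_i(x^i)$ satisfies
$$\|\nabla u\|^2\le2/\delta_k+16(d-1)\lesssim1/\delta_k.$$
Every edge of a box belongs to one of its Kuhn simplices. So at the node with indices $(l_1,\dots,l_d)$,
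$$A_{jj}\ge\frac{a_{l_1}}{d!}\prod_{i\ge2}(h^i_{l_i}+h^i_{l_i+1}).$$
The trapezoidal rule overestimates $\int g_i^2$, so $\sum_jA_{jj}u_j^2\gtrsim\sum_{\delta_l\ge\delta_k}a_l$. By (2) and (7), $\kappa(\hat A)\gtrsim b_1$. ∎

## 8. The size of the improvement, and its limits

Take $\mathbb D=I$.

**Refinement towards an interior line.** Let $\Omega=(-1,1)^3$, and let $r$ be the distance to the third coordinate axis. Take a shape-regular mesh with $h_K\asymp\varepsilon+r$ on $K$, where $\varepsilon$ is small. It has $N\asymp1/\varepsilon$ elements.

| | order of the best bound in [8, 9, 10] | true order |
|---|---|---|
| $\lambda_{\min}(A)^{-1}$ | $N^{5/3}$ | $N\ln N$ |
| $\kappa(\hat A)$ | $N^{2/3}$ | $\ln^2N$ |

To verify this, note that $\rho_A\lesssim(\varepsilon+r)^{-3}$ and $\rho_J\lesssim(\varepsilon+r)^{-2}$. Both estimates are two-sided on a fixed small inner cube $Q=[0,\ell_0)^3$. The $L^{3/2}$ norms of these two functions give the left column. Larger $q$ does not help, because $d_K\gtrsim1$ on $Q$.

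Put $L=\ln(1/\varepsilon)$. An inner cube $P$ of side $\ell$ satisfies
$$\rho_A(P)/\ell\lesssim\varepsilon^{-1}\min(1,\ell^2/\varepsilon^2),\qquad\rho_J(P)/\ell\lesssim\min(L,\ell^2/\varepsilon^2).$$
So (10) gives $T(\rho_A)\lesssim L/\varepsilon$ and $T(\rho_J)\lesssim L^2$.

Conversely, for each dyadic $\ell\in[\sqrt\varepsilon,\ell_0]$ there are $\ell_0/\ell$ subcubes of $Q$ of side $\ell$ along the axis. Each has $\rho_A(P)\gtrsim\ell/\varepsilon$ and $\rho_J(P)\gtrsim\ell L$. Since $\rho_A(Q)\lesssim1/\varepsilon$ and $\rho_J(Q)\lesssim L$, summing over these $\asymp L$ levels gives the reverse inequalities. Theorem 2 now gives the right column.

**A thin boundary layer.** Take a uniform $p\times p$ grid on the unit square, $p\ge2$, and add one grid line at distance $\varepsilon<1/(2p)$ from a side. The bounds of [8, 9] for $\kappa(\hat A)$ are at least of order $\sum_K|K|\beta_K\gtrsim1/\varepsilon$. Theorem 4 gives $\kappa(\hat A)\asymp p^2$ uniformly in $\varepsilon$. This is the kind of independence of the aspect ratio observed numerically in [9]. Estimate (5) gives such independence without any product structure.

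**The lower bound needs a mesh hypothesis.** Cut the unit square along a diagonal. In one half, insert a vertex at distance $\varepsilon$ from the centre, perpendicular to the diagonal, and join it to the three corners of that half. There is one unknown, so $\kappa(\hat A)=1$. But $\rho_J=\varepsilon^{-2}$ on the flat triangle, and a fixed test function gives $T(\rho_J)\gtrsim1/\varepsilon$. So Theorem 2 does not extend to all meshes.
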